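\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A pasting lemma for conservative diffeomorphisms without loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

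\begin{abstract}
We prove the pasting lemma for volume-preserving diffeomorphisms of a compact manifold in every class $C^r$, $1\le r\le\infty$, the integer classes included. A conservative perturbation given near a compact set extends to a global one, with the same regularity and with linear bounds in all norms, exactly when a natural volume obstruction vanishes. For this, we characterize the jets of diffeomorphisms along an arbitrary closed set that are realized by conservative diffeomorphisms. We also prove that, for every integer $k\ge1$, the conservative $C^k$ diffeomorphisms form a strong deformation retract of the group of all $C^k$ diffeomorphisms.
\end{abstract}

\section{Introduction}

This article is about extending local perturbations of volume-preserving systems on a closed connected Riemannian manifold $M$ of dimension $n\ge2$, with volume $m$. Arbieto and Matheus~\cite{AM} introduced \emph{pasting lemmas} for this purpose. For vector fields, their lemma inserts a perturbation given near any compact set. For diffeomorphisms they obtained a weak version, which replaces a $C^{1+\alpha}$ map by its affine part near one point and loses some regularity. They deduced that robustly transitive conservative $C^{1+\alpha}$ diffeomorphisms have a dominated splitting.

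Avila~\cite{Av} then proved that smooth maps are dense among conservative $C^1$ maps, and noted that this carries the lemma of~\cite{AM} and its dynamical consequences to the $C^1$ case. His paper also contains an extension result for $C^\infty$-small perturbations. Teixeira~\cite{Te} corrected the statement for vector fields and proved it in all classes. For diffeomorphisms he proved a linearized Franks lemma in the H\"older and smooth classes and announced a H\"older pasting lemma. He described the $C^r$ pasting lemma, for integer $r$, as seeming out of reach of the available techniques. The difficulty is that correcting the volume appears to require solving $\det D\vfi=\theta$ with the gain of a full derivative. This is impossible for continuous $\theta$~\cite{BK,Mc}; see also the appendix of~\cite{AM}.

\smallskip
{\it Pasting of diffeomorphisms}

We prove (Theorem~\ref{t.paste}): ``\emph{Let $1\le r\le\infty$, let $f$ be a conservative $C^r$ diffeomorphism, and let $g$ be a conservative $C^r$ map, $C^1$-close to $f$ on a neighborhood $U$ of a compact set $K$. If $U\setminus K$ is connected, there is a conservative $C^r$ diffeomorphism $h$, equal to $g$ near $K$ and to $f$ outside $U$, with $\|h-f\|_{C^s}\le C_s\|g-f\|_{C^s(U)}$ for all finite $s\in[1,r]$.}'' If $U\setminus K$ is disconnected, the same holds under a volume condition on its components, and this condition is necessary.

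\smallskip
{\it Arbitrary closed sets}

The pasting lemma leaves room between the two regions where $h$ is prescribed. We also solve the problem in which no room is left (Theorem~\ref{t.whitney}): ``\emph{Let $r\ge 1$ be an integer, $A$ a nonempty closed set and $F$ a $C^r$ diffeomorphism. Some conservative $C^r$ diffeomorphism has the $r$-jet of $F$ along $A$ if and only if there is a function $w(t)=o(t^r)$ such that
$$|m(F(E))-m(E)|\le\int_{\partial E}w(\dist(x,A))\,d\sigma(x)$$
for every smooth domain $E$.}'' There are H\"older and $C^\infty$ versions. Near the identity there is a linear estimate whose constants do not depend on $A$. When the complement of $A$ is a John domain, the condition only asks that the Jacobian of $F$ be $1$ to order $r-1$ on $A$ (Theorem~\ref{t.john}).

\smallskip
{\it The group of conservative diffeomorphisms}

The same construction gives (Theorem~\ref{t.retract}): ``\emph{For every integer $k\ge1$, the group of conservative $C^k$ diffeomorphisms is a strong deformation retract of $\Diff^k(M)$. In particular it is locally contractible.}''

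\smallskip
In section~\ref{s.dense} we build the volume correction and use it to smooth conservative systems on arbitrary open sets. Section~\ref{s.paste} contains the pasting lemmas, and section~\ref{s.retract} the retraction. The appendix shows that Theorem~\ref{t.john} fails at a cusp.

\subsection{Outline of the proofs}

We never solve the Jacobian equation with a gain of derivatives. We first smooth $F$ at a scale $\tau(x)$ comparable to the distance to $A$, and get a map $G$ with $|G-F|=o(\tau^r)$. Following the homotopy from $F$ to $G$, we find that the Jacobian error of $G$ is the divergence of a vector field $\beta$ of size $o(\tau^r)$. The field $\beta$ is not differentiable, but the error is smooth at scale $\tau$. So we use $\beta$ only to decide how much volume passes between neighboring Whitney cubes, and we solve the divergence equation in each cube by integration. The resulting field is $C^r$ and has zero $r$-jet on $A$. Moser's flow~\cite{Mo} then corrects the volume.

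The use of Whitney cubes, with the unsmoothed map serving as a guide for the exchange of volume between them, is Avila's idea~\cite{Av}. Here his induction on skeleta is replaced by one linear formula. Splitting a function into pieces of mean zero on Whitney cubes is a known method for the divergence equation~\cite{DRS}. Divergence-free Sobolev fields are extended from Lipschitz domains by adding a corrector in~\cite{GS}.

\section{Denseness Result}\label{s.dense}

We normalize the diameter of $M$ to be at most $1$.

\begin{definition}
Let $JF>0$ denote the Jacobian of a $C^1$ local diffeomorphism $F$ with respect to $m$. We call $F$ \emph{conservative} if $JF=1$, and write $\Diff^r_m(M)$ for the conservative $C^r$ diffeomorphisms. A vector field is conservative if its divergence is zero.
\end{definition}

\begin{theorem}\label{t.dense}
Let $k\ge1$ be an integer and $\Omega\subset M$ any open set. Every conservative $C^k$ diffeomorphism, or vector field, is a $C^k$-limit of conservative $C^k$ ones that are $C^\infty$ on $\Omega$ and coincide with it outside $\Omega$.
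\end{theorem}

\begin{remark}
For $\Omega=M$ this is due to Zuppa~\cite{Zu} for vector fields, and to Zehnder~\cite{Z} and Avila~\cite{Av} for diffeomorphisms. Avila also treats open sets when $k=1$. For vector fields, special open sets are treated in~\cite[Theorem 5]{Te}, where the general case is left as a conjecture.
\end{remark}

\subsection{Notation}

We fix a finite atlas of volume-preserving charts onto balls, each the restriction of a larger chart, and compute derivatives $D^j$ in these charts. We embed $M$ in some $\R^{n'}$, so that maps into $M$ and vector fields become $\R^{n'}$-valued functions. We fix $\eps_0>0$ and a smooth compactly supported map $\pi:\R^{n'}\to\R^{n'}$ that retracts the $2\eps_0$-neighborhood of $M$ onto $M$. For a bounded measurable field $\beta$, the equation $\dv\beta=\rho$ means that $\int\psi\rho\,dm=-\int\langle\beta,\nabla\psi\rangle\,dm$ for all test functions $\psi$.

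A \emph{modulus} is a concave nondecreasing function $\mu:(0,\infty)\to(0,1]$ with $\mu(1)=1$. Thus $\mu(t)\ge t$ for $t\le1$, the ratio $\mu(t)/t$ is nonincreasing, and $\mu(\lambda t)\le(1+\lambda)\mu(t)$. It is \emph{vanishing} if $\mu(0+)=0$. For $u\in C^k$, let $\|u\|_{k,\mu}$ be the $C^k$ norm plus the best constant in $|D^ku(x)-D^ku(y)|\le C\mu(|x-y|)$. For $s=k+\alpha$ with $0\le\alpha<1$, the usual $C^s$ norm $\|\cdot\|_s$ is equivalent to the one given by $\mu(t)=\min(t,1)^\alpha$. We call this pair $(k,\mu)$ \emph{the class $s$}. By taking concave majorants, one sees that a compact subset of $C^k$ is bounded in $C^{k,\mu}$ for some vanishing $\mu$. Likewise, a bounded function tending to $0$ at $0$ is $O(\mu)$ for some vanishing $\mu$.

We use the following standard facts. The first follows from the chain rule and Gronwall's inequality; for the second see~\cite[Appendix A]{H}.
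\begin{itemize}
\item[(F1)] Let $k\ge1$. On bounded sets of $C^{k,\mu}$, left composition with a smooth map is Lipschitz, $\|a\circ\vfi\|_{k,\mu}\le C\|a\|_{k,\mu}$, and the flow of a time-dependent field satisfies $\|\vfi_t-\id\|_{k,\mu}\le C\sup_t\|X_t\|_{k,\mu}$ for $0\le t\le1$.
\item[(F2)] Up to constants, $\|a\|_s$ is logarithmically convex in $s$. If $s\ge1$ and the $C^1$ norms are bounded, $\|a\circ b\|_s\le C(1+\|a\|_s+\|b\|_s)$. If $\Phi$ is smooth, $\Phi(x,0)=0$ and $\|a\|_0$ is bounded, then $\|\Phi(\cdot,a)\|_s\le C\|a\|_s$ for $s\ge0$.
\end{itemize}

A \emph{scale} is a $1$-Lipschitz function $\tau:M\to[0,1]$. Given a scale, we put $\Omega=\{\tau>0\}$. \emph{Constants never depend on $\tau$ or $\mu$.} Whitney's construction~\cite{W} gives cubes $Q_i\subset\Omega$, each lying in a chart, and a smooth partition of unity $(\xi_i)$ on $\Omega$, with the following properties. Here $x_i$ is the center of $Q_i$ and $\tau_i=\tau(x_i)$.
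\begin{itemize}
\item $Q_i$ has side $c\tau_i$ and meets at most $C$ other cubes, and $\tau_i/2\le\tau\le2\tau_i$ on $Q_i$.
\item $|D^j\xi_i|\le C_j\tau_i^{-j}$ and $\int\xi_i\,dm\ge\tau_i^n/C$.
\item If $i$ and $l$ are \emph{neighbors}, meaning that $\supp\xi_i$ meets $\supp\xi_l$, then $\supp\xi_l\subset\inte Q_i$.
\end{itemize}
To obtain them, fix $c'\ll c\ll1$ and take a maximal family with $\dist(x_i,x_l)\ge c'\min(\tau_i,\tau_l)$. Then normalize bump functions equal to $1$ on $B(x_i,c'\tau_i)$ and supported in $B(x_i,2c'\tau_i)$.

\subsection{Some Lemmas}

Throughout, $k\ge1$ is an integer.

\begin{lemma}\label{l.flat}
Let $e$ vanish outside $\Omega$, be $C^k$ on $\Omega$, and satisfy there $|D^je|\le N\tau^{k-j}\mu(\tau)$ for $j\le k$.
\begin{enumerate}
\item If $\mu$ is vanishing, then $e\in C^k(M)$, with zero $k$-jet outside $\Omega$.
\item Suppose that the conclusion of item 1 holds, and that $e=e_1+e_2$ on $\Omega$, where $\|e_1\|_{k,\mu}\le N$ and $e_2$ is smooth with $|D^{k+1}e_2|\le N\mu(\tau)/\tau$. Then $\|e\|_{k,\mu}\le CN$.
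\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tau\le\dist(\cdot,M\setminus\Omega)$, item 1 follows by induction on $j$. For item 2, take $x\neq y$ in a chart. If $|x-y|\le c\tau(x)$, the mean value theorem gives
$$|D^ke_2(x)-D^ke_2(y)|\le CN|x-y|\,\mu(\tau(x))/\tau(x)\le CN\mu(|x-y|).$$
Otherwise $\tau(x),\tau(y)\le C|x-y|$, and $|D^ke(x)|+|D^ke(y)|\le CN\mu(|x-y|)$.
\end{proof}

\begin{lemma}\label{l.smooth}
For each scale there is a linear operator $S$ such that $Su$ is smooth on $\Omega$ and, for all $k$, $\mu$ and $u\in C^{k,\mu}$, we have on $\Omega$
\begin{align}
|D^j(Su-u)|&\le C\|u\|_{k,\mu}\,\tau^{k-j}\mu(\tau)\qquad(j\le k),\label{e.S1}\\
|D^jSu|&\le C_j\|u\|_{k,\mu}\,\tau^{k-j}\mu(\tau)\qquad(j>k).\label{e.S2}
\end{align}
Moreover $Su$ is $C^k$, has the $k$-jet of $u$ outside $\Omega$, and $\|Su\|_{k,\mu}\le C\|u\|_{k,\mu}$. If $S_\lambda$ denotes the operator for $\tau\equiv\lambda$, then $(\lambda,u)\mapsto S_\lambda u$ is continuous from $[0,1]\times C^k$ to $C^k$.
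\end{lemma}

\begin{proof}
Take a Schwartz function $\eta$ on $\R^n$ whose Fourier transform is $1$ near $0$, and put $\eta_\lambda=\lambda^{-n}\eta(\cdot/\lambda)$. Let $(\chi_a)$ be a partition of unity subordinate to the atlas, and let $\chi'_a$ be a cutoff in the same chart, equal to $1$ on $\supp\chi_a$. Define $S_0u=u$ and
$$S_\lambda u=\sum_a\chi_a'\cdot\big(\eta_\lambda*(\chi_au)\big).$$
All moments of $\eta$ of positive order vanish, and $\mu(\lambda|z|)\le(1+|z|)\mu(\lambda)$. So Taylor's formula gives \eqref{e.S1} for $\tau\equiv\lambda$. For \eqref{e.S2}, put $k$ derivatives on $\chi_au$ and the others on $\eta_\lambda$, and use that derivatives of $\eta$ have integral zero. The lower order terms are harmless because $\lambda^{k-j}\mu(\lambda)\ge1$. The operators $S_\lambda$ are uniformly bounded on $C^k$, and $S_\lambda u\to u$ by \eqref{e.S1} with a vanishing modulus. This gives the continuity.

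For a general scale, put $Su=\sum_i\xi_iS_{\tau_i}u$ on $\Omega$ and $Su=u$ elsewhere. Leibniz's rule applied to $\sum_i\xi_i(S_{\tau_i}u-u)$ gives \eqref{e.S1}. Applied at $x$ to
$$Su=S_\lambda u+\sum_i\xi_i(S_{\tau_i}u-S_\lambda u),\qquad\lambda=\tau(x),$$
it gives \eqref{e.S2}. The remaining claims follow from Lemma~\ref{l.flat} with $e_1=-u$ and $e_2=Su$, using a vanishing modulus of $D^ku$ for item 1.
\end{proof}

The next lemma replaces the theorem of Dacorogna and Moser~\cite{DM} in our proofs.

\begin{lemma}\label{l.div}
Let $a(t)=Nt^k\mu(t)$. Let $\rho$ be smooth on $\Omega$, and suppose that $\rho=\dv\beta$ on $\Omega$, where $\beta$ is measurable and $|\beta|\le a(\tau)$. Suppose also that
\begin{equation}\label{e.rho}
|D^j\rho|\le C_j\,a(\tau)\,\tau^{-1-j}
\end{equation}
for all $j\ge k$. Then \eqref{e.rho} holds for all $j\ge0$, and there is a smooth field $v=\SL(\rho,\beta)$ on $\Omega$ with
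$$\dv v=\rho,\qquad|D^jv|\le C_j'\,a(\tau)\,\tau^{-j}\quad\text{for all }j\ge0.$$
The operator $\SL$ is linear and depends only on $\tau$. For constant $\tau>0$ it is continuous from $C^j\times L^\infty$ to $C^j$.
\end{lemma}

\begin{proof}
Rescale $Q_i$ to the unit cube and divide by $a(\tau_i)$, so that $\beta$ and $D^k\rho$ become bounded. Let $P$ be the Taylor polynomial of degree $k-1$ of $\rho$ at the center. Then $\rho-P$ and its derivatives of order less than $k$ are bounded. As $\rho=\dv\beta$, the integral of $P$ against any fixed test function is bounded. Finitely many test functions separate the polynomials of degree less than $k$, so the coefficients of $P$ are bounded. This proves \eqref{e.rho} for $j<k$.

For neighbors $i,l$ define
$$c_{il}=\int\langle\beta,\xi_l\nabla\xi_i-\xi_i\nabla\xi_l\rangle\,dm,\qquad
\theta_{il}=\frac12\Big(\frac{\xi_i}{\int\xi_i\,dm}+\frac{\xi_l}{\int\xi_l\,dm}\Big),$$
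and put
$$\rho_i=\xi_i\rho+\sum_lc_{il}\theta_{il}.$$
Since $c_{il}=-c_{li}$ and $\theta_{il}=\theta_{li}$, we have $\sum_i\rho_i=\rho$. Since
$$\sum_lc_{il}=\int\langle\beta,\nabla\xi_i\rangle\,dm=-\int\xi_i\rho\,dm,$$
each $\rho_i$ has integral zero. It is supported in $\inte Q_i$. As $|c_{il}|\le Ca(\tau_i)\tau_i^{n-1}$, it satisfies $|D^j\rho_i|\le Ca(\tau_i)\tau_i^{-1-j}$ for every $j$.

We now use Moser's elementary solution in a cube~\cite{Mo}. Let $b$ be smooth, with compact support in $(0,1)^n$ and integral zero. Fix $\vartheta\in C_c^\infty(0,1)$ with integral one, and put
$$b_l(x)=\vartheta(x_1)\cdots\vartheta(x_l)\int b(y_1,\dots,y_l,x_{l+1},\dots,x_n)\,dy.$$
Then $b_0=b$ and $b_n=0$. The field whose $l$-th component is $\int_0^{x_l}(b_{l-1}-b_l)\,dx_l$ has compact support in the cube and divergence $b$, and its $C^j$ norm is at most $C\|b\|_j$. Rescaling, we get fields $v_i$ supported in $Q_i$ with $\dv v_i=\rho_i$ and $|D^jv_i|\le Ca(\tau_i)\tau_i^{-j}$. Take $v=\sum_iv_i$. The last claims are clear from the formulas.
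\end{proof}

\begin{lemma}\label{l.homotopy}
Let $H:[0,1]\times M\to M$ be $C^1$, with each $H_t$ a diffeomorphism. Then $JH_1-JH_0=\dv\beta_0$, where
$$\beta_0=\int_0^1JH_t\cdot(DH_t)^{-1}\partial_tH_t\,dt.$$
\end{lemma}

\begin{proof}
We have $\int\psi\,JH_t\,dm=\int\psi\circ H_t^{-1}\,dm$. Differentiating the right side in $t$ and changing variables back gives $-\int\langle\nabla\psi,(DH_t)^{-1}\partial_tH_t\rangle JH_t\,dm$. Integrate in $t$.
\end{proof}

\subsection{Correction of the Volume}

\begin{definition}
Fix a scale $\tau$. A pair $(u,\beta)$ has \emph{size at most $N$ in the class $(k,\mu)$} if $\|u\|_{k,\mu}\le N$, $|\beta|\le N\tau^k\mu(\tau)$ on $\Omega$, and $\beta=0$ elsewhere. It is \emph{$k$-admissible} if its size is finite in the class $(k,\mu)$ for some vanishing $\mu$.
\end{definition}

We note that if $(u,\beta)$ is $1$-admissible and $\dv\beta$ is continuous, then
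\begin{equation}\label{e.offOmega}
\dv\beta=0\quad\text{outside }\Omega.
\end{equation}
Indeed, if $x\notin\Omega$, the integral of $\dv\beta$ against a bump function of radius $t$ at $x$ is $o(t)\,t^{n-1}$.

\begin{proposition}\label{p.field}
Let $Y$ be a $C^1$ vector field with $\dv Y=\dv\beta$, where $(Y,\beta)$ is $1$-admissible. There is a conservative $C^1$ field $Z$, smooth on $\Omega$, with the following property. Whenever $(Y,\beta)$ is $k$-admissible and has size at most $N$ in the class $(k,\mu)$, the field $Z$ is $C^k$, has the $k$-jet of $Y$ outside $\Omega$, and satisfies
$$\|Z\|_{k,\mu}\le CN,\qquad|D^j(Z-Y)|\le CN\tau^{k-j}\mu(\tau)\quad(j\le k).$$
\end{proposition}

\begin{proof}
Let $\Pi(x)$ be the orthogonal projection of $\R^{n'}$ onto $T_xM$. Put $Y'=\Pi SY$, $\rho=\dv Y'$ and $\beta'=\beta+Y'-Y$. Then $\rho=\dv\beta'$, and by Lemma~\ref{l.smooth} the hypotheses of Lemma~\ref{l.div} hold with $CN$ in place of $N$. Put $Z=Y'-\SL(\rho,\beta')$ on $\Omega$ and $Z=Y$ elsewhere. Lemma~\ref{l.flat}, with $e_1=-Y$ and $e_2=Z$, gives the regularity and the bounds. We have $\dv Z=0$ on $\Omega$ by construction, and elsewhere by \eqref{e.offOmega}.
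\end{proof}

\begin{proposition}\label{p.diffeo}
Let $F\in\Diff^1(M)$, $u=F-\id$ and $e=Su-u$, and let $R\ge1$. Suppose that $\|e\|_0\le\eps_0$, and that the maps $H_t=\pi\circ(F+te)$, $0\le t\le1$, are diffeomorphisms with $\|(DH_t)^{-1}\|\le R$. Suppose also that $JF-1=\dv\beta$, where $(u,\beta)$ is $1$-admissible.

Put $G=H_1$. There are $C^1$ fields $X_t$, vanishing outside $\Omega$, whose flow $\vfi_t$ makes $h=G\circ\vfi_1$ a conservative $C^1$ diffeomorphism, smooth on $\Omega$. Whenever $(u,\beta)$ is $k$-admissible, $h$ is $C^k$ and has the $k$-jet of $F$ outside $\Omega$, and the following hold.
\begin{enumerate}
\item If the size of $(u,\beta)$ in the class $(k,\mu)$ is at most $N\le R$, then $\|h-\id\|_{k,\mu}\le CN$ and, on $\Omega$,
\begin{equation}\label{e.X}
|D^jX_t|\le CN\tau^{k-j}\mu(\tau)\qquad(j\le k+1).
\end{equation}
\item If the size is at most $R$ in the class $1$, and at most $N$ in the class $s=k+\alpha$, then $\|h-\id\|_s\le CN$, however large $N$ is.
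\end{enumerate}
The constants depend only on $M$, $R$, and $k$ or $s$.
\end{proposition}

\begin{proof}
Let $\beta_0$ be the field of Lemma~\ref{l.homotopy} for $H$, and let $\rho=JG-1$. Then $\rho$ is smooth on $\Omega$ and $\rho=\dv(\beta+\beta_0)$. Define
$$v=\SL(\rho,\beta+\beta_0),\qquad X_t=-\frac{v}{1+t\rho}\quad\text{on }\Omega,$$
and $X_t=0$ elsewhere. These objects do not depend on $(k,\mu)$.

\smallskip
\emph{The estimate \eqref{e.X}.} Assume that the size in the class $(k,\mu)$ is at most $N\le R$. By \eqref{e.S1},
$$|\beta+\beta_0|\le|\beta|+C|e|\le CN\tau^k\mu(\tau).$$
Write $\bar u=Su$, so that $G=\pi\circ(\id+\bar u)$. In a chart, $JG=\Phi(x,\bar u,D\bar u)$, where $\Phi$ is a fixed function with $\Phi(x,0,0)=1$. Since $D\bar u$ is bounded and $JG$ is bounded below, the arguments stay in a compact set near which $\Phi$ is smooth.

For $j\ge1$, the chain rule writes $D^j\rho$ as $(\partial_x^j\Phi)(x,\bar u,D\bar u)$ plus a sum of products
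\begin{equation}\label{e.prod}
D^{a_1}\bar u\cdots D^{a_q}\bar u,\qquad q\ge1,\quad a_l\ge1,\quad\sum_l(a_l-1)\le j,
\end{equation}
with bounded coefficients. Let $j\ge k$. The first term is bounded and vanishes to first order at $(\bar u,D\bar u)=0$, so it is $O(N)$. A product with all $a_l\le k$ is also $O(N)$. Both are $O(N\tau^{k-1-j}\mu(\tau))$, because $\tau^{k-1-j}\mu(\tau)\ge1$. If some $a_l$ exceed $k$, then
$$\sum_{a_l>k}(a_l-k)\le j-k+1,$$
and \eqref{e.S2} gives the same bound. So Lemma~\ref{l.div} applies, and for all $j\ge0$
$$|D^j\rho|\le CN\tau^{k-1-j}\mu(\tau)\le C\tau^{-j},\qquad|D^jv|\le CN\tau^{k-j}\mu(\tau).$$
As $1+t\rho\ge\min(1,\inf JG)\ge1/C$, we get $|D^j(1+t\rho)^{-1}|\le C\tau^{-j}$. Leibniz's rule gives \eqref{e.X}.

\smallskip
\emph{Regularity.} Let $(u,\beta)$ be $k$-admissible. Apply \eqref{e.X} with a vanishing modulus, enlarging $R$ for this purpose. By Lemma~\ref{l.flat}, $X_t$ is $C^k$ on $M$, with zero $k$-jet outside $\Omega$. It is continuous in $t$ in the $C^k$ topology, since its derivatives up to order $k$ are uniformly small where $\tau$ is small. So $\vfi_t$ is a $C^k$ diffeomorphism with the $k$-jet of the identity outside $\Omega$. It preserves $\Omega$ and is smooth there. By Lemma~\ref{l.smooth}, $h$ is $C^k$, smooth on $\Omega$, and has the $k$-jet of $F$ elsewhere.

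\smallskip
\emph{The map $h$ is conservative.} On $\Omega$,
$$\frac{d}{dt}\,\vfi_t^*\big((1+t\rho)\,m\big)=\vfi_t^*\big((\rho-\dv v)\,m\big)=0.$$
Hence $\vfi_1^*(JG\cdot m)=m$, that is, $Jh=1$. Outside $\Omega$ we have $Jh=JF=1$ by \eqref{e.offOmega}.

\smallskip
\emph{Item 1.} By \eqref{e.X} and Lemma~\ref{l.flat}, $\|X_t\|_{k,\mu}\le CN$. Also $\|G-\id\|_{k,\mu}\le CN$ by Lemma~\ref{l.smooth} and (F1). Now apply (F1) to
$$h-\id=(G-\id)\circ\vfi_1+(\vfi_1-\id).$$

\smallskip
\emph{Item 2.} By item 1 we may assume $s>1$ and $N\ge1$. The estimates in the class $1$ give $|D^a\bar u|\le C\tau^{1-a}$ for all $a\ge1$, and $|D^j(1+t\rho)^{-1}|\le C\tau^{-j}$ for all $j$. By convexity, $|D^a\bar u|\le CN^{(a-1)/(s-1)}$ for $1\le a\le k$.

Put $\Lambda=\min(N^{1/(s-1)},1/\tau)\ge1$, and let $j\ge k$, so that $j>s-1$. The first term of $D^j\rho$, and any product \eqref{e.prod} with all $a_l\le k$, is at most
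$$C\Lambda^j=C\Lambda^{s-1}\Lambda^{j-s+1}\le CN\tau^{s-1-j}.$$
If, say, $a_1>k$, use \eqref{e.S2} in the class $s$ for that factor and the bound $C\tau^{1-a_l}$ for the others. This again gives $CN\tau^{s-1-j}$. So \eqref{e.X} holds in the class $s$ with $C$ independent of $N$, and $\|X_t\|_s\le CN$.

The $C^1$ norms of $X_t$, $\vfi_t$ and $G$ are bounded. From $\vfi_t=\id+\int_0^tX_{t'}\circ\vfi_{t'}\,dt'$, (F2) and Gronwall's inequality we get $\|\vfi_1\|_s\le CN$. Then (F2) gives $\|h\|_s\le CN$. This suffices because $N\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dense}]
Take $\beta=0$ and $\tau=\min(\lambda,\dist(\cdot,M\setminus\Omega))$, with $\tau\equiv\lambda$ if $\Omega=M$. The given system lies in $C^{k,\mu}$ for some vanishing $\mu$. For a vector field $Y$, Proposition~\ref{p.field} gives $\|Z-Y\|_k\le C\mu(\lambda)$. For a diffeomorphism $F$, we have $\|e\|_k\le C\mu(\lambda)$. So Proposition~\ref{p.diffeo} applies for small $\lambda$, with $R$ independent of $\lambda$, and $\|X_t\|_k\le C\mu(\lambda)$. As $\lambda\to0$ we get $G\to F$ and $\vfi_1\to\id$, hence $h\to F$, in $C^k$.
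\end{proof}

\section{The Pasting Lemmas}\label{s.paste}

In this section $r\in[1,\infty]$, and ``$r$-jet'' means the jet of order $\lfloor r\rfloor$, or of all orders if $r=\infty$. We denote by $A$ a nonempty closed set and put $d=\dist(\cdot,A)$. A \emph{smooth domain} is a compact $n$-dimensional submanifold with smooth boundary, possibly disconnected, and $\sigma$ is the area on its boundary.

\begin{definition}
An \emph{$r$-gauge} is a continuous function $w:[0,1]\to[0,\infty)$ such that, as $t\to0$,
\begin{itemize}
\item $w(t)=o(t^r)$ if $r$ is an integer;
\item $w(t)=O(t^r)$ if $r$ is finite and not an integer;
\item $w(t)=O(t^s)$ for every $s$ if $r=\infty$.
\end{itemize}
We write $[w]_s=\sup_{0<t\le1}w(t)/t^s$.
\end{definition}

For a continuous function $b$ on $M$, put $b^*(t)=\max\{|b(x)|:d(x)\le t\}$. This is continuous and nondecreasing in $t$. If $b$ is $C^r$ with zero $r$-jet on $A$, Taylor's formula shows that $b^*$ is an $r$-gauge and that $[b^*]_s\le C_s\|b\|_s$ for $s\le r$. The definition and this observation also make sense for $0\le r<1$.

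\subsection{Vector Fields}

We begin with a continuous form of the max-flow min-cut theorem (compare~\cite{St}).

\begin{lemma}\label{l.cut}
Let $\rho$ and $\omega\ge0$ be continuous on $M$, with $\int\rho\,dm=0$. The following are equivalent.
\begin{enumerate}
\item $|\int_E\rho\,dm|\le\int_{\partial E}\omega\,d\sigma$ for every smooth domain $E$.
\item $|\int\psi\rho\,dm|\le\int\omega|\nabla\psi|\,dm$ for every smooth $\psi$.
\item $\rho=\dv\beta$ for a measurable field $\beta$ with $|\beta|\le\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\Rightarrow2$, write $\int\psi\rho\,dm=\int(\int_{\{\psi\ge t\}}\rho\,dm)\,dt$ and use Sard's theorem and the coarea formula. For $2\Rightarrow1$, approximate the indicator of $E$ by monotone functions of the signed distance to $\partial E$. The implication $3\Rightarrow2$ is clear.

Assume 2. The functional $\omega\nabla\psi\mapsto-\int\psi\rho\,dm$ is well defined, and has norm at most $1$, on a subspace of the $L^1$ vector fields. By the Hahn--Banach theorem it is represented by a field $\beta_1$ with $|\beta_1|\le1$. Take $\beta=\omega\beta_1$.
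\end{proof}

\begin{theorem}\label{t.field}
Let $Y$ be a $C^r$ vector field. There is a conservative $C^r$ field $Z$ with the $r$-jet of $Y$ on $A$ if and only if, for some $r$-gauge $w$,
$$\Big|\int_E\dv Y\,dm\Big|\le\int_{\partial E}w(d)\,d\sigma\quad\text{for every smooth domain }E.$$
In that case $Z$ can be chosen smooth outside $A$, with $\|Z\|_s\le C(M,s)(\|Y\|_s+[w]_s)$ for all finite $s\in[1,r]$.
\end{theorem}

\begin{proof}
If $Z$ exists, apply the divergence theorem to $Y-Z$ and take $w=C(Y-Z)^*$. Conversely, Lemma~\ref{l.cut} gives $\beta$ with $\dv\beta=\dv Y$ and $|\beta|\le w(d)$. For the scale $\tau=d$, the pair $(Y,\beta)$ is $k$-admissible for every integer $k\le r$. Its size in the class $s$ is at most $C(\|Y\|_s+[w]_s)$. Apply Proposition~\ref{p.field}.
\end{proof}

\subsection{Conservative Diffeomorphisms}

Let $K\ne\emptyset$ and $L$ be disjoint compact sets, and let $U$ be an open neighborhood of $K$. We want a map equal to $g$ near $K$ and to $f$ near $L$. The usual case is $L=M\setminus U$. The case $L=\emptyset$ is the pure extension problem.

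\begin{definition}
Let $f\in\Diff^1_m(M)$, and let $g:U\to M$ be conservative. Suppose that some $C^1$ diffeomorphism $F$ of $M$ equals $g$ near $K$ and $f$ near $L$. We call $(g,f)$ \emph{balanced} if $m(F(W))=m(W)$ for every component $W$ of $M\setminus(K\cup L)$.
\end{definition}

This does not depend on $F$. Indeed, two choices differ by a diffeomorphism that is the identity near $K\cup L$, and such a map preserves each $W$. So the condition is necessary for conservative pasting. It is automatic when $M\setminus(K\cup L)$ is connected, because $F$ preserves the volumes of $M$ and of $K\cup L$.

\begin{maintheorem}[Pasting Lemma]\label{t.paste}
Let $1\le r\le\infty$ and $f\in\Diff^r_m(M)$. There are neighborhoods $V_K\subset U$ of $K$ and $V_L$ of $L$, and constants $\delta>0$ and $C_s$, with the following property. Let $g:U\to M$ be a conservative $C^r$ map with $\|g-f\|_{C^1(U)}<\delta$, such that $(g,f)$ is balanced. Then there is $h\in\Diff^r_m(M)$ with $h=g$ on $V_K$, $h=f$ on $V_L$, and
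$$\|h-f\|_s\le C_s\|g-f\|_{C^s(U)}\qquad\text{for all finite }s\in[1,r].$$
The sets $V_K$ and $V_L$ depend only on $K$, $L$ and $U$. The constant $\delta$ depends in addition only on a bound for $\|f^{\pm1}\|_1$, and $C_s$ only on $s$ and a bound for $\|f^{\pm1}\|_s$.
\end{maintheorem}

The proof shows that a diffeomorphism $F$ as in the definition exists whenever $\|g-f\|_{C^1(U)}<\delta$. We deduce Theorem~\ref{t.paste} from the next result, whose first part needs no smallness.

\begin{maintheorem}[Pasting along a Closed Set]\label{t.whitney}
Let $1\le r\le\infty$ and $F\in\Diff^r(M)$. The following are equivalent.
\begin{itemize}
\item[(a)] Some $h\in\Diff^r_m(M)$ has the $r$-jet of $F$ at every point of $A$.
\item[(b)] There is an $r$-gauge $w$ such that, for every smooth domain $E$,
$$|m(F(E))-m(E)|\le\int_{\partial E}w(d)\,d\sigma.$$
\end{itemize}
In that case $h$ can be chosen smooth outside $A$. Moreover, there are constants $\delta=\delta(M)>0$ and $C_s=C(M,s)$, independent of $A$, such that if $\|F-\id\|_1+[w]_1\le\delta$, then $h$ can also be chosen with
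$$\|h-\id\|_s\le C_s\big(\|F-\id\|_s+[w]_s\big)\qquad\text{for all finite }s\in[1,r].$$
\end{maintheorem}

\begin{remark}
The term $[w]_s$ is of the right order. Let $h$ be as in (a), with $h$ and $F$ both $C^1$-close to the identity. Lemma~\ref{l.homotopy} for $\pi\circ(h+t(F-h))$ and Lemma~\ref{l.cut} give (b) with $w=C(F-h)^*$. For this gauge, $[w]_s\le C_s\|F-h\|_s$.
\end{remark}

A connected open set $W$ is a \emph{John domain} if there are $x_0\in W$ and $c_0>0$ such that every $x\in W$ is joined to $x_0$ by a curve $\gamma$ in $W$, parametrized by arc length from $x$, with $\dist(\gamma(t),\partial W)\ge c_0t$. Connected Lipschitz domains are examples.

\begin{maintheorem}[Pasting without a Collar]\label{t.john}
Suppose that $M\setminus A$ has finitely many components, each a John domain. Let $F\in\Diff^r(M)$, $1\le r\le\infty$. Then (a) holds if and only if $JF-1$ has zero $(r-1)$-jet on $A$ and $m(F(W))=m(W)$ for each component $W$. If in addition $\|F-\id\|_1\le\delta(A)$, then $h$ can be chosen with $\|h-\id\|_s\le C(A,s)\|F-\id\|_s$ for all finite $s\in[1,r]$.
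\end{maintheorem}

For example, a $C^r$ diffeomorphism that is conservative outside a connected Lipschitz domain can be made conservative by a change inside that domain only.

\subsection{Proof of Theorem~\ref{t.whitney}}

\begin{lemma}\label{l.poincare}
Let $T$ be a compact subset of an open set $O$. There are a compact set $T'$, with $T\subset T'\subset O$, and a constant $C$ such that
$$\Big|\int\psi\rho\,dm\Big|\le C\|\rho\|_0\int_{T'}|\nabla\psi|\,dm$$
for every $\psi\in C^1$ and every continuous $\rho$ that vanishes outside $T$ and has integral zero on each component of $O$.
\end{lemma}

\begin{proof}
The set $T$ meets finitely many components $W$ of $O$. Each $T\cap W$ is compact, so it lies in a connected smooth domain $W'\subset W$. On each $W'$, subtract from $\psi$ its mean and apply the $L^1$ Poincar\'e inequality. Let $T'$ be the union of the sets $W'$.
\end{proof}

Since $m(F(E))-m(E)=\int_E(JF-1)\,dm$, condition (b) is item 1 of Lemma~\ref{l.cut} for $\rho=JF-1$ and $\omega=w(d)$.

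\begin{proof}[Proof that (b) implies (a), and of the estimate]
By Lemma~\ref{l.cut}, $JF-1=\dv\beta$ with $|\beta|\le w(d)$. Take $\tau=\min(\lambda,d)$, where $0<\lambda\le1$, and $u=F-\id$. Since $\lambda d\le\tau\le d$, the pair $(u,\beta)$ is $k$-admissible for every integer $k\le r$. It also has finite size in the class $s$ for every finite $s\le r$.

By \eqref{e.S1} with a vanishing modulus, $\|Su-u\|_1\to0$ as $\lambda\to0$. So for some $\lambda$ the hypotheses of Proposition~\ref{p.diffeo} hold. The map $h$ that it gives is conservative, of class $C^r$, smooth outside $A$, and has the $r$-jet of $F$ on $A$.

If $\|u\|_1+[w]_1\le\delta$, take $\lambda=1$, so that $\tau=d$. Then $\|Su-u\|_1\le C\delta$. For $\delta$ small, depending only on $M$, the proposition applies with $R=R(M)$. Its item 2 is the estimate.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
The map $q=h^{-1}\circ F$ has the $r$-jet of the identity on $A$, and $Jq=JF$. Let $\chi$ be a smooth cutoff with $\chi=1$ on $\{d\le\lambda\}$, $\chi=0$ on $\{d\ge3\lambda\}$ and $|\nabla\chi|\le C/\lambda$. Then $\|\chi(q-\id)\|_1\to0$ as $\lambda\to0$. Fix $\lambda$ so small that the maps
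$$q_t=\pi\circ\big(\id+t\chi(q-\id)\big),\qquad0\le t\le1,$$
are diffeomorphisms. By Lemma~\ref{l.homotopy}, $Jq_1-1=\dv\beta_0$ with $|\beta_0|\le C(q-\id)^*(d)$.

The isotopy $q_t$ fixes $A$ pointwise, so $q_1$ preserves each component $W$ of $M\setminus A$. The map $q$ permutes these components and agrees with $q_1$ on the nonempty set $W\cap\{d\le\lambda\}$. So $q(W)=W$ as well. Thus $Jq-Jq_1$ has integral zero on each $W$, and it vanishes outside the compact set $T=\{d\ge\lambda\}$. Let $T'$ be given by Lemma~\ref{l.poincare}, and take $c>0$ with $d\ge2c$ on $T'$. Then $JF-1$ satisfies item 2 of Lemma~\ref{l.cut} with $\omega=w(d)$, where
$$w(t)=C(q-\id)^*(t)+C\max(0,t-c).$$
This is an $r$-gauge.
\end{proof}

\subsection{Proofs of Theorem~\ref{t.paste} and Theorem~\ref{t.john}}

\begin{proof}[Proof of Theorem~\ref{t.paste}]
Fix a smooth $\chi:M\to[0,1]$, equal to $1$ near $K$ and supported in $U\setminus L$. The set $T=\supp\chi\setminus\inte\{\chi=1\}$ is a compact subset of $O=M\setminus(K\cup L)$. Take $T'$ from Lemma~\ref{l.poincare}, and an open set $O'$ with $T'\subset O'\subset\overline{O'}\subset O$. Put
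$$V_K=\inte\{\chi=1\}\setminus\overline{O'},\qquad V_L=M\setminus(\supp\chi\cup\overline{O'}).$$

Write $\eps_s=\|g-f\|_{C^s(U)}$, and define
$$F=\pi\circ\Big(\id+\big(\chi(g-f)\big)\circ f^{-1}\Big).$$
By (F1) and (F2), $\|F-\id\|_s\le C_s\eps_s$. So $F$ is a $C^r$ diffeomorphism if $\delta$ is small. The map $F\circ f$ equals $g$ on $\{\chi=1\}$ and $f$ outside $\supp\chi$. Hence
$$\rho=J(F\circ f)-1=(JF-1)\circ f$$
vanishes outside $T$, and $\|\rho\|_0\le C\eps_1$. As $(g,f)$ is balanced, $\rho$ has integral zero on each component of $O$. Since $f$ is conservative, Lemma~\ref{l.poincare} gives
$$\Big|\int\psi\,(JF-1)\,dm\Big|=\Big|\int(\psi\circ f)\,\rho\,dm\Big|\le C\eps_1\int_{f(T')}|\nabla\psi|\,dm.$$

Let $A=f(M\setminus O')$. On $f(T')$ we have $d\ge2c$, where $c>0$ depends on $f$ only through $\|f^{-1}\|_1$. By Lemma~\ref{l.cut}, condition (b) holds with $w(t)=C\eps_1\max(0,t-c)/c$. For this gauge $[w]_s\le C_s\eps_1$. If $\delta$ is small, Theorem~\ref{t.whitney} gives $\tilde h\in\Diff^r_m(M)$, equal to $F$ on $A$, with $\|\tilde h-\id\|_s\le C_s\eps_s$.

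Take $h=\tilde h\circ f$. It equals $F\circ f$ outside $O'$, hence $g$ on $V_K$ and $f$ on $V_L$. The estimate follows from $h-f=(\tilde h-\id)\circ f$ and (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.john}]
Suppose that (a) holds. Then $JF$ has the $(r-1)$-jet of $Jh=1$ on $A$. We saw above that $h^{-1}\circ F$ preserves each component $W$, so $m(F(W))=m(W)$.

For the converse we use the usual chain argument in John domains (see~\cite{DRS}). Let $\rho=JF-1$ and $b=\rho^*$. Fix a component $W$, and consider the Whitney cubes for $\tau=d$ that lie in $W$. Fix an index, called $0$, with $\xi_0(x_0)>0$.

Given $i$, follow a John curve from a point of $\{\xi_i>0\}$ to $x_0$. The sets $\{\xi_l>0\}$ that meet this curve contain a chain $\mathcal C(i)$ of successive neighbors, without repetition, from $i$ to $0$. The John condition gives $\tau_i\le C\tau_l$ and $Q_i\subset B(x_l,C\tau_l)$ for every $l\in\mathcal C(i)$.

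Let $\psi$ be smooth, and let $\psi_l$ be its mean on $Q_l$. Neighboring cubes overlap in a definite fraction of their volumes. So the Poincar\'e inequality in the cubes gives
$$\int_{Q_i}|\psi-\psi_0|\,dm\le C\,m(Q_i)\sum_{l\in\mathcal C(i)}\tau_l^{1-n}\int_{Q_l}|\nabla\psi|\,dm.$$
Multiply by $b(2\tau_i)$ and sum over $i$. For fixed $l$, the cubes $Q_i$ with $l\in\mathcal C(i)$ have total volume at most $C\tau_l^n$. Since $\int_W\rho\,dm=0$, we obtain
$$\Big|\int_W\psi\rho\,dm\Big|\le C\sum_l\tau_l\,b(C\tau_l)\int_{Q_l}|\nabla\psi|\,dm\le C'\int_W d\cdot b(C'd)\,|\nabla\psi|\,dm.$$

Now sum over the components, recalling that $\rho=0$ on $A$. By Lemma~\ref{l.cut}, (b) holds with $w(t)=C't\,b(C't)$. This is an $r$-gauge because $b$ is an $(r-1)$-gauge. If $\|F-\id\|_1$ is small, (F2) gives
$$[w]_s\le C\|\rho\|_{s-1}\le C\|F-\id\|_s.$$
Theorem~\ref{t.whitney} concludes the proof.
\end{proof}

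\section{Conservative Diffeomorphisms are a Deformation Retract}\label{s.retract}

In the $C^\infty$ class, the next statement is a classical consequence of Moser's theorem~\cite{Mo,EM}. That argument corrects the Jacobian of a diffeomorphism by a map depending only on this Jacobian. In the $C^1$ class we use the diffeomorphism itself.

\begin{maintheorem}\label{t.retract}
For every integer $k\ge1$, $\Diff^k_m(M)$ is a strong deformation retract of $\Diff^k(M)$ in the $C^k$ topology.
\end{maintheorem}

\begin{corollary}
The group $\Diff^k_m(M)$ is locally contractible. Two conservative $C^k$ diffeomorphisms joined by a path in $\Diff^k(M)$ are joined by a path in $\Diff^k_m(M)$.
\end{corollary}

The corollary follows because $\Diff^k(M)$ is a Banach manifold, and local contractibility passes to retracts.

\begin{proof}[Proof of Theorem~\ref{t.retract}]
For $F\in\Diff^k(M)$, put $u=F-\id$ and $\beta_F=\nabla\Delta^{-1}(JF-1)$. By the $L^p$ estimate for the Laplacian with $p>n$, the field $\beta_F$ depends continuously on $F$ in the $C^0$ norm. It is zero exactly when $F$ is conservative.

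By Lemma~\ref{l.smooth} and a partition of unity on $\Diff^k(M)$, there is a continuous function $\lambda_0:\Diff^k(M)\to(0,1]$ with the following property. For $\lambda\le\lambda_0(F)$, we have $\|S_\lambda u-u\|_0\le\eps_0$, and the maps $\pi\circ(F+t(S_\lambda u-u))$, $0\le t\le1$, are diffeomorphisms. Put
$$\lambda(F)=\min\big(\lambda_0(F),\ \|\beta_F\|_0^{1/(k+1)}\big).$$

If $F$ is not conservative, carry out the construction of Proposition~\ref{p.diffeo} with $\tau\equiv\lambda(F)$ and $\beta=\beta_F$. We make one change, to ensure continuity. Write $\lambda(F)=2^{-j-\theta}$, with $j\ge0$ an integer and $0\le\theta<1$. Use the operator $(1-\theta)\SL_j+\theta\SL_{j+1}$ in place of $\SL$, where $\SL_j$ is the operator of Lemma~\ref{l.div} for $\tau\equiv2^{-j}$. These scales are within a factor $2$ of $\lambda(F)$, so all the estimates persist. If $F$ is conservative, put $G=F$ and $\vfi_t=\id$. Define
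$$\mathcal R_t(F)=\begin{cases}\pi\circ(\id+S_{2t\lambda(F)}u),&0\le t\le1/2,\\ G\circ\vfi_{2t-1},&1/2\le t\le1.\end{cases}$$
Then $\mathcal R_0(F)=F$, the map $\mathcal R_1(F)$ is conservative, and $\mathcal R_t(F)=F$ for all $t$ if $F$ is conservative.

It remains to prove continuity. For $t\le1/2$ it follows from Lemma~\ref{l.smooth}. Near a nonconservative $F$, the map $G$ varies continuously in $C^\infty$ and $\beta_F+\beta_0$ varies continuously in $C^0$. Hence $X_t$ and $\vfi_t$ vary continuously in $C^\infty$.

Finally, let nonconservative maps $F_\nu$ converge in $C^k$ to a conservative $F$. The sequence is bounded in $C^{k,\mu}$ for some vanishing $\mu$. The numbers $\lambda_\nu=\lambda(F_\nu)$ tend to $0$, and for large $\nu$
$$\|\beta_{F_\nu}\|_0=\lambda_\nu^{k+1}\le\lambda_\nu^k\,\mu(\lambda_\nu).$$
So the sizes in the class $(k,\mu)$ are bounded. The corresponding maps $H_t$ converge to $F$ in $C^k$, uniformly in $t$, so $R$ can be chosen independent of $\nu$. By \eqref{e.X}, $\|X_t\|_k\le C\mu(\lambda_\nu)\to0$. Therefore $\mathcal R_t(F_\nu)\to F$ in $C^k$, uniformly in $t$.
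\end{proof}

\section{Appendix: On a non-extension example at a cusp}

We show that condition (b) does not follow in general from the two conditions of Theorem~\ref{t.john}. Cusps also obstruct the extension of divergence-free $L^p$ fields~\cite{GS}.

\begin{proposition}
Let $M$ be a surface and $1\le r<\infty$. There is a closed set $A$, equal to the closure of its interior and with connected complement, with the following property. Arbitrarily $C^r$-close to the identity there are $C^r$ diffeomorphisms $F$ with $JF=1$ on $A$, whose $r$-jet on $A$ is not that of any conservative $C^r$ diffeomorphism.
\end{proposition}

\begin{proof}
Work in an area-preserving chart. For small $a>0$, let
$$A=[-a,a]^2\setminus\{(x,y):x>0,\ |y|<x^2\}.$$
Put $\kappa=2r+1/2$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define $u=x^\kappa\chi(y/x^2)$ for $x>0$, and $u=0$ for $x\le0$. Since $|D^ju|\le Cx^{\kappa-2j}$, Lemma~\ref{l.flat} with $\tau=\max(x,0)^2$ shows that $u$ is $C^r$.

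Let $\zeta$ be a cutoff equal to $1$ near $[-a,a]^2$. For small $\eps>0$, the map $F(x,y)=(x,y+\eps\zeta u)$ is a $C^r$ diffeomorphism. On $A$ we have $\partial_yu=0$, so $JF=1$ there.

Consider $E_t=\{0\le x\le t,\ |y|\le x^2\}$ for $t<a$. We have
$$m(F(E_t))-m(E_t)=\frac{\eps\,t^{\kappa+1}}{\kappa+1}=\frac{\eps\,t^{2r+3/2}}{\kappa+1}.$$
The part of $\partial E_t$ outside $A$ is a segment of length $O(t^2)$, on which $d=O(t^2)$. So $\int_{\partial E_t}w(d)\,d\sigma=O(t^{2r+2})$ for every $r$-gauge $w$. Condition (b) would pass to $E_t$ by rounding its corners, and it fails for small $t$. Now apply Theorem~\ref{t.whitney}.
\end{proof}

\end{document}
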